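# Quantum depletion of a Bose–Einstein condensate in a box: the exact surface term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how hard walls modify Bogoliubov's law for the quantum depletion of a three-dimensional Bose–Einstein condensate. In a convex box of volume $V$ and surface area $S$, much larger than the healing length, the condensed fraction is lowered by an additional $aS/(4V)$, where $a$ is the scattering length. We prove this two-term law within Bogoliubov theory, and also for exact many-body ground states in a mean-field limit. For the box in which the depletion has been measured, the new term is 7–15% of the bulk one.

---

In 1947 Bogoliubov showed that repulsive interactions keep some atoms out of a Bose–Einstein condensate (BEC) even at zero temperature. For an infinite uniform gas of density $n$, the condensed fraction is [1]

$$n_{\rm BEC}/n=1-\gamma\sqrt{na^3},\qquad \gamma=8/(3\sqrt\pi). \tag{1}$$

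Seventy years later, Lopes *et al.* [2] tested this law with $^{39}$K atoms in an optical box. They found $\gamma=1.5(2)$, with systematic effects of up to 20%.

Bogoliubov's prediction has since been proved on a torus in the Gross–Pitaevskii (GP) limit [3], and recently in the thermodynamic limit [4]. Bulk corrections of order $na^3$ have also been studied [5]. None of these results describes walls, although the box in Ref. [2] was only a few tens of healing lengths long. The analysis there includes the healing of the condensate, but takes the quantum depletion (QD) from the infinite system.

For trapped gases the Bogoliubov spectrum has been derived rigorously [6]. The depletion has been evaluated by numerical mode sums [7], by perturbation theory in a weak potential [8], and by local-density approximations [7,9]. The last two methods are uncontrolled at a hard wall. The closest earlier work is by Akant *et al.* [10], who bounded the finite-size error for a uniform condensate with Neumann boundary conditions. Their bound is slightly larger than the order of the area, and so gives no surface coefficient.

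In this Letter we obtain the leading wall correction in closed form:

$$\boxed{\;n_{\rm BEC}/n=1-\gamma\sqrt{na^3}-\frac{aS}{4V}\;} \tag{2}$$

Here $n=N/V$ is the mean density of the $N$ atoms. The new term does not depend on $n$, and depends on the box only through $S/V$.

We set $\hbar^2/2m=1$, so that the coupling is $g=8\pi a$ and the healing length is $\xi=(gn)^{-1/2}$. We choose the unit of length so that the GP chemical potential is $\mu=1$. The condensate amplitude $\phi>0$ then obeys

$$-\nabla^2\phi+\phi^3=\phi,\qquad \int\phi^2=gN, \tag{3}$$

and vanishes on the walls. Let $N_{\rm QD}$ be the number of non-condensed atoms in the ground state of the number-conserving Bogoliubov Hamiltonian [11] built on $\phi$. It depends only on the shape of the box and on its size $L$ relative to $\xi$.

**Theorem.** *Let the box be a dilate, by a factor $L$, of a fixed bounded convex domain whose boundary is $C^2$ outside a closed set of zero area. As $L/\xi\to\infty$,*

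$$N_{\rm QD}=\gamma N\sqrt{na^3}+\tfrac14\,naS+o(naS). \tag{4}$$

Cylinders, cuboids and spheres are all covered. The full proof is in the Supplemental Information, and we outline it here.

Near a flat wall $\phi=\tanh(z/\sqrt2)$. The Bogoliubov modes are not known in closed form for a general wavevector $\mathbf q$ along the wall, but we do not need them. The wavevector only adds a constant $t=q^2$ to the kinetic energy of a one-dimensional (1D) problem. Let $E_{\rm 1D}(t)$ be the Bogoliubov zero-point energy of that problem. By the Hellmann–Feynman theorem, the number of depleted atoms with wavevector $\mathbf q$ is $E_{\rm 1D}'(q^2)$. Since $d^2q/(2\pi)^2=dt/4\pi$ and $E_{\rm 1D}(\infty)=0$,

$$\frac{N_{\rm QD}}{\text{area}}=\frac1{4\pi}\int_0^\infty E_{\rm 1D}'(t)\,dt=-\frac{E_{\rm 1D}(0)}{4\pi}. \tag{5}$$

Only the $q=0$ modes enter, and these follow from the known modes of a dark soliton [12]. They give an energy $-\sqrt2/(3\pi)$ per unit length, plus $1/\pi-1/8$ per wall.

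A closed box also has curvature, edges and gapless phonons that extend across the whole sample. We prove that the disturbance of the depletion density decays at least as the inverse square of the distance from the boundary. It is therefore integrable, and each patch of wall contributes as if it were flat. This gives

$$N_{\rm QD}=\frac{\sqrt2}{12\pi^2}V+\Big(\frac1{32\pi}-\frac1{4\pi^2}\Big)S+o(S),\qquad gN=V-\sqrt2\,S+o(S). \tag{6}$$

The second relation implies $V/\xi^3=V-3S/\sqrt2+o(S)$. Eliminating $\mu$ thus cancels the $1/\pi^2$ part of the surface term:

$$N_{\rm QD}=\frac{\sqrt2\,V}{12\pi^2\xi^3}+\frac{S}{32\pi\xi^2}+o(S/\xi^2).$$

This is Eq. (4).

The 1D ingredient has an independent check. At fixed atom number and weak coupling, the Bethe-ansatz boundary energy of the Lieb–Liniger gas has the quantum correction $-\mu/8$ per wall [13]. Multiplying by $-1/4\pi$ gives $\mu/32\pi\simeq na/4$.

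Relative to the bulk depletion, the surface term is

$$\frac{3\pi}{8\sqrt2}\,\frac{\xi S}{V}\approx0.833\,\frac{\xi S}{V}. \tag{7}$$

The local-density approximation gives the coefficient $\sqrt2(1-\ln2)\approx0.434$, which is about half the correct value. Part of Eq. (7) reflects the increase of the central density above $N/V$. If the depleted fraction is instead referred to the central density, the coefficient is $(3\pi/8-1)/\sqrt2\approx0.126$. The local-density value is then $-0.273$, with the wrong sign.

The cylinder of Ref. [2] has radius $32\,\mu$m and length $50\,\mu$m, so $S/V=0.1025\,\mu{\rm m}^{-1}$. Taking the quoted $n=3.5\times10^{11}\,{\rm cm}^{-3}$ as the mean density, the two ends of the experimental range give the following values ($a_0$ is the Bohr radius).

| $a/a_0$ | $\xi S/V$ | $\gamma\sqrt{na^3}$ | $aS/4V$ | ratio |
|---|---|---|---|---|
| 700 | 0.18 | $6.3\times10^{-3}$ | $0.95\times10^{-3}$ | 15% |
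| 3000 | 0.087 | $56\times10^{-3}$ | $4.1\times10^{-3}$ | 7% |

Between these points, the slope of the depleted fraction against $\sqrt{na^3}$ rises from 1.50 to 1.60. The existing data cannot resolve this shift. A sharper comparison must also include temperature, the Bragg resolution, the softness of real walls and the bulk $na^3$ corrections, which can exceed the surface term at the largest $a$. Comparing boxes of different $S/V$ at equal $n$ and $a$ would cancel the bulk corrections.

Like Eq. (1), our result is of leading order in $\sqrt{na^3}$. We show below that $N_{\rm QD}$ is also the limit of the depletion of exact $N$-body ground states, for soft potentials in the mean-field limit followed by the zero-range limit. We do not prove the corresponding many-body statement for a fixed short-range potential, and we give no rate for the remainder in Eq. (4).

In conclusion, hard walls add $na/4$ depleted atoms per unit area to a condensate of given mean density. This extends Bogoliubov's law, with no free parameters, to the geometry in which it is tested. The reduction in Eq. (5) does not rely on the wall being hard, so it also offers a route to measured wall profiles.

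---

## Supplemental Information

We prove Eq. (6). Local comparison with a half-space is the usual route to two-term Weyl laws [14]. Here it has to be carried out for a gapless coupled system with a self-consistent potential.

Throughout, $\mu=1$ and $L$ is large. Since $gn<1$, the limit $L/\xi\to\infty$ implies $L\to\infty$. We write $\Lambda$ for the box and $d(x)$ for the distance to its boundary. Positive constants $c$ and $C$ depend only on the shape, and $p_s$ is the free heat kernel.

### Frequency representation of the depletion

Define the Dirichlet operators

$$D=-\nabla^2+\phi^2-1,\qquad h=D+\phi^2,\qquad P=D+2\phi^2 .$$

Then $D\ge0$ and $D\phi=0$. A subscript $\perp$ denotes projection onto the orthogonal complement of $\phi$.

In terms of the field quadratures, the Bogoliubov Hamiltonian is $\frac12(\hat x\cdot P_\perp\hat x+\hat p\cdot D_\perp\hat p)$ up to a constant. Its ground-state covariances are $A/2$ and $A^{-1}/2$, so

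$$N_{\rm QD}=\tfrac14{\rm Tr}(A+A^{-1}-2),\qquad A=D_\perp^{1/2}\big(D_\perp^{1/2}P_\perp D_\perp^{1/2}\big)^{-1/2}D_\perp^{1/2}. \tag{S1}$$

For $t\ge0$ and real $\omega$, let $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ and $\kappa=\phi^2\,{\rm diag}(1,-1)$, and set

$$M={\rm diag}(P,D)+t+\omega J,\qquad G=M^{-1},\qquad R=(h+t+\omega J)^{-1}.$$

With $P_t=P+t$ and $D_t=D+t$, the blocks of $G$ are

$$G_{11}=(P_t+\omega^2D_t^{-1})^{-1},\quad G_{22}=(D_t+\omega^2P_t^{-1})^{-1},\quad G_{12}=-G_{21}^*=-\omega P_t^{-1}G_{22}. \tag{S2}$$

For the projected operators at $t=0$, the integrals $\int d\omega/\pi$ of $G_{11}$, $G_{22}$ and ${\rm tr}_2R$ are $A$, $A^{-1}$ and $2$. Here ${\rm tr}_2$ is the trace over the two components.

The resolvent identity gives $G=R-R\kappa R+X$, where $X=R\kappa G\kappa R$. Moreover ${\rm tr}_2(R\kappa R)=0$, because $R$ is a combination of $1$ and $J$. Hence

$$N_{\rm QD}=\mathcal N_\perp(0),\qquad \mathcal N_\perp(t)=\frac1{4\pi}\int_{-\infty}^{\infty}{\rm Tr}\,X_\perp\,d\omega . \tag{S3}$$

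The bounds below show that this integral converges in trace norm. We write $\mathcal N(t)$ for the same expression without projections.

### Condensate profile and low-lying modes

Positive subsolutions of Eq. (3) lie below positive supersolutions [15]. The constant 1 is a supersolution. In an inscribed ball of radius $d>\pi$, the function $(1-\pi^2/d^2)^{1/2}\sin(\pi r/d)/(\pi r/d)$ is a subsolution. Thus $1-\pi^2/d^2\le\phi^2<1$.

Since $\nabla^2(1-\phi)=\phi(1+\phi)(1-\phi)$, comparison with $\sinh r/r$ in a ball of radius $d/2$ improves this to

$$0<1-\phi\le Ce^{-cd}. \tag{S4}$$

Let $\Lambda'=\{d>1/4\}$, which is convex. Because $d$ is concave, every point of $\Lambda'$ is joined to $\{d\ge2\pi\}$ by a segment of bounded length inside $\Lambda'$. Harnack's inequality then gives $\phi\ge c$ on $\Lambda'$.

We have $D\ge-\nabla^2-1$, and Hardy's inequality for convex domains [16] gives $-\nabla^2\ge1/(4d^2)$. Together with the ground-state representation, this yields

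$$\|w\|^2\le\langle w,Dw\rangle+2\|w\|^2_{L^2(\Lambda')},\qquad \langle w,Dw\rangle=\int\phi^2|\nabla(w/\phi)|^2 . \tag{S5}$$

We need three consequences.

**(i)** We have $h\ge c$. Since also $h\ge-\nabla^2-1$, it follows that $P\ge h\ge c(1-\nabla^2)$.

**(ii)** The eigenvalues $0=\lambda_0<\lambda_1\le\dots$ of $D$ obey

$$\lambda_j\ge c\,j^{2/3}/L^2 . \tag{S6}$$

To see this, cut $\Lambda'$ into convex cells with a cubic grid of spacing $s\ge1$. On a convex cell the Poincaré constant is at most ${\rm diam}^2/\pi^2$ [17]. If $w/\phi$ has zero mean on every cell, Eq. (S5) therefore gives $\|w\|^2\le Cs^2\langle w,Dw\rangle$.

There are $O(L^3/s^3)$ cells, and a single cell suffices for $s\sim L$. The min–max principle proves Eq. (S6) for $j\le CL^3$. For larger $j$ it follows from $D\ge-\nabla^2-1$.

**(iii)** The sets $\Lambda'/L$ are convex, with inradius and diameter of order one, so they obey a uniform Sobolev inequality. Applied to $w/\phi$, it gives

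$$\|w\|^2_{L^6(\Lambda')}\le C\langle w,(D+L^{-2})w\rangle .$$

Now apply Eq. (S5) to $\eta w$, where $\eta(y)=e^{-\epsilon|y-x|}$ and $\epsilon>0$ is small and fixed. We have

$$\langle\eta w,D\eta w\rangle\le2\langle w,Dw\rangle+2\epsilon^2\|\eta w\|^2,\qquad \|\eta w\|_{L^2(\Lambda')}\le\|\eta\|_3\|w\|_{L^6(\Lambda')}.$$

Hence also $\|\eta w\|^2\le C\langle w,(D+L^{-2})w\rangle$. By duality,

$$\langle f,(D+L^{-2})^{-1}f\rangle\le\begin{cases}C\|f\|_{6/5}^2&\text{if ${\rm supp}\,f\subset\Lambda'$},\\ C\|f/\eta\|^2&\text{for any $f$ and $x$.}\end{cases} \tag{S7}$$

### Resolvent bounds and removal of the zero mode

Let $0\le t\le1$. From (i), the operator and Hilbert–Schmidt norms of $R$ satisfy

$$\|R\|\le C(1+|\omega|)^{-1},\qquad \|R\|_{\rm HS}^2\le CL^3(1+|\omega|)^{-1/2}.$$

For $|\omega|\ge2$ we have $\|\kappa R\|\le1/2$, so $G$ obeys the same bounds.

For $|\omega|\le2$, the inequality $P_t\le D_t+2$ and Eq. (S2) give $G_{22}\le5(D_t+\omega^2)^{-1}$. We also have $G_{11}\le P_t^{-1}$ and $\omega^2P_t^{-1}G_{22}P_t^{-1}\le P_t^{-1}$. The Cauchy–Schwarz inequality then gives

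$$|\langle f',Gf\rangle|\le C\|f'\|_*\|f\|_*,\qquad \|f\|_*^2=\|f_1\|^2+\langle f_2,(D_t+\omega^2)^{-1}f_2\rangle . \tag{S8}$$

All these bounds also hold for the projected operators.

We first replace $t=0$ by $t=L^{-2}$. The derivative is $\partial_tX=-RX-XR-R\kappa G^2\kappa R$. For the projected operators, its trace norm is at most $CL^3|\omega|^{-5/2}$ when $|\omega|\ge2$. When $|\omega|\le2$ it is at most

$$C\big(\|R_\perp\|_{\rm HS}^2+\|G_\perp\|_{\rm HS}^2\big)\le CL^3+C\sum_{j\ge1}(\lambda_j+\omega^2)^{-2}.$$

Integrating over $\omega$ and using Eq. (S6),

$$|\mathcal N_\perp'(t)|\le CL^3+C\sum_{j\ge1}\min(\lambda_j^{-3/2},\lambda_j^{-2})\le CL^3\ln L .$$

Next we drop the projections. The operator $X-X_\perp$ has bounded rank. Its norm is at most $C/(t+\omega^2)$ for $|\omega|\le2$, and $C|\omega|^{-3}$ otherwise. It therefore contributes $O(t^{-1/2})$ to Eq. (S3). Altogether,

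$$N_{\rm QD}=\mathcal N(L^{-2})+O(L\ln L). \tag{S9}$$

### Locality of the depletion density

Set $t=L^{-2}$ and $F(x,\omega)={\rm tr}_2X(x,x)$. In infinite space, with $\phi=1$ and $\varepsilon=k^2+t$, this density is

$$F_\infty(\omega)=\int\frac{d^3k}{(2\pi)^3}\,\frac{2(\varepsilon+1)}{[\varepsilon(\varepsilon+2)+\omega^2]\,[(\varepsilon+1)^2+\omega^2]} .$$

Integrating over $\omega$ gives

$$\frac1{4\pi}\int F_\infty\,d\omega=\frac{\sqrt2}{12\pi^2}+O(t\ln t). \tag{S10}$$

**A uniform bound.** We claim that

$$|F|+|F_\infty|\le C(1+|\omega|)^{-3/2}. \tag{S11}$$

For $F_\infty$ this follows from the formula above. The density $F$ is a sum over the two unit spinors of $\langle\kappa R^*\delta_x,\,G\kappa R\delta_x\rangle$.

For $|\omega|\ge2$, the kernel bound $e^{-sh}\le e^sp_s$ gives $\|R\delta_x\|^2\le C|\omega|^{-1/2}$. Since $\|G\|\le2/|\omega|$, the claim follows.

For $|\omega|\le2$, write

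$$R=\int_0^\infty e^{-s(t+\omega J)}e^{-sh}\,ds . \tag{S12}$$

As $e^{-s\omega J}$ is a rotation, $|R\delta_x|\le h^{-1}\delta_x$ pointwise. We also have

$$h^{-1}=(1-\nabla^2)^{-1}+h^{-1}(2-2\phi^2)(1-\nabla^2)^{-1}.$$

The gap $h\ge c$ gives the Combes–Thomas bound $\|\eta^{-1}h^{-1}\eta\|\le(c-\epsilon^2)^{-1}$. Hence $\|\eta^{-1}R\delta_x\|\le C$, and likewise for $R^*$. Equations (S7) and (S8) then give $|F|\le C$.

**Decay away from the walls.** The infinite-space kernel of $G$ is

$$G_0=\int_0^\infty e^{-s(t+W_0)}p_s\,ds,\qquad W_0={\rm diag}(2,0)+\omega J .$$

Using $(W_0-1)^2=1-\omega^2$ to exponentiate, one finds $\|e^{-sW_0}\|\le Ce^{-cb^2s}$, where $b=\min(|\omega|,1)$. Thus

$$|G_0(y)|+|y|\,|\nabla G_0(y)|\le Ce^{-cb|y|}/|y| .$$

Fix $x$ with $d=d(x)\ge1$. Let $\chi$ be a smooth cutoff on the scale $d$, equal to 1 within $d/4$ of $x$ and to 0 beyond $d/2$. For a unit spinor $e$, put $u=\chi\,G_0(\cdot-x)e$. Then $Mu=\delta_xe+r$, with

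$$r=[-\nabla^2,\chi]\,G_0e+(\phi^2-1)\,{\rm diag}(3,1)\,u .$$

Define $u'$ and $r'$ in the same way for $M^*$, that is, with $\omega\to-\omega$. Since $G\delta_xe=u-Gr$ and $G^*\delta_xe=u'-G^*r'$,

$$e\cdot(G-G_0)(x,x)\,e=-\langle u',r\rangle+\langle r',Gr\rangle .$$

The first part of $r$ is supported in a shell of volume $O(d^3)$, where it is at most $Ce^{-cbd}/d^3$. By Eq. (S4), the second part is at most $Ce^{-cd}/|y-x|$. Therefore

$$|\langle u',r\rangle|+\|r\|^2+\|r\|_{6/5}^2\le Ce^{-cbd}/d ,$$

and the same bound holds for the norms of $r'$. We bound $\langle r',Gr\rangle$ with Eqs. (S7) and (S8), or with $\|G\|\le1$ if $|\omega|\ge2$. The same argument applies to $R$, with $b=1$.

Because ${\rm tr}_2X={\rm tr}_2(G-R)$, we obtain $|F-F_\infty|\le Ce^{-cbd}/d$. Combining this with Eq. (S11) gives, for every $x$,

$$|F-F_\infty|\le C\begin{cases}e^{-c|\omega|d}/(1+d),&|\omega|\le2,\\ |\omega|^{-5/4}e^{-cd},&|\omega|>2.\end{cases} \tag{S13}$$

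The second line is a weighted geometric mean of the two bounds. The $\omega$ integral of Eq. (S13) is $O((1+d)^{-2})$. This majorant is thus integrable in $(d,\omega)$ and independent of $L$.

### Reduction to a flat wall

Fix $\omega\ne0$ and $z>0$. Choose a point on the $C^2$ part of the boundary of the undilated domain, and let $x$ lie at depth $z$ along the normal at its dilate. In coordinates centred on that boundary point, $\Lambda$ lies in the tangent half-space $\mathbb H$ and exhausts it as $L\to\infty$.

The profile $\phi$ is bounded above by $\tanh(z/\sqrt2)$ and below by the radial solution in a tangent inscribed ball of radius proportional to $L$. The radial solution tends to $\tanh(z/\sqrt2)$, the only solution of the limiting ordinary differential equation that runs from 0 to 1. So $\phi$ converges to this profile locally uniformly.

The Feynman–Kac formula now shows that $e^{-sh}\delta_x$ converges in $L^2$ to its half-space counterpart. Its norm is at most $Cs^{-3/4}e^{-cs}$. By Eq. (S12), $R\delta_x$ and $R^*\delta_x$ therefore converge in $L^2$.

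For fixed $f\in L^2$, Eq. (S8), or the bound for $|\omega|\ge2$, shows that $Gf$ stays bounded in $L^2$, and hence in $H_0^1(\mathbb H)$. Any weak limit solves the half-space equation at $t=0$, whose solution is unique for $\omega\ne0$ by Eq. (S2). So $G$ converges weakly, and $F(x,\omega)$ converges to the half-space density $F_{\mathbb H}(z,\omega)$.

By convexity, each level surface $\{d=z\}$ has area at most $S$. For large $L$, normal images of compact subsets of the $C^2$ boundary cover all but an arbitrarily small fraction of this area. The coarea formula and dominated convergence, with Eqs. (S9), (S10) and (S13), give

$$N_{\rm QD}=\frac{\sqrt2}{12\pi^2}V+\sigma S+o(S),\qquad \sigma=\frac1{4\pi}\int d\omega\int_0^\infty dz\,(F_{\mathbb H}-F_\infty), \tag{S14}$$

where $F_\infty$ is now taken at $t=0$. The same argument applied to $1-\phi^2$, with Eq. (S4), gives $gN=V-\sqrt2\,S+o(S)$.

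### The wall constant

We Fourier transform along the wall. From here on $t=q^2$, and all operators act on the half-line. Define the Fredholm determinants

$$\mathcal J(t,\omega)=\det(MM_\infty^{-1}),\qquad j(\lambda)=\det\big[(h+\lambda)(h_\infty+\lambda)^{-1}\big],$$

where $\infty$ denotes the Dirichlet operator with $\phi=1$.

For a constant matrix potential $K^2$, the Dirichlet and whole-line Green functions differ on the diagonal by $-e^{-2Kz}/2K$. This integrates to $-K^{-2}/4$. Hence the $z$ integral of the 1D counterpart of $F_{\mathbb H}-F_\infty$ equals $\partial_tY$, where

$$Y(t,\omega)=\ln\mathcal J(t,\omega)-\ln|j(t+i\omega)|^2-\frac14\ln\frac{t(t+2)+\omega^2}{(t+1)^2+\omega^2}.$$

For fixed $\omega\neq0$, that integrand is $O(e^{-cz})$ uniformly in $t$, by the resolvent identity. It is also $O((1+t)^{-5/2})$ uniformly in $z$, by the product form of $X$. We may therefore exchange the $z$ and $t$ integrals. Since $Y\to0$ as $t\to\infty$,

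$$\sigma=-\frac1{8\pi^2}\int_0^\infty Y(0,\omega)\,d\omega . \tag{S15}$$

This is the precise form of Eq. (5). We evaluate the three terms of $Y$ in turn.

**First term.** Put $y=z/\sqrt2$ and $T=\tanh y$, and define

$$w_p=e^{-py}(p+2T),\qquad v_p=e^{-py}(p^2+2pT-2+2T^2).$$

Direct differentiation gives

$$Dw_p=-\tfrac p2\,v_p,\qquad Pv_p=\tfrac p2(4-p^2)\,w_p .$$

So $(-pv_p/2\omega,\;w_p)$ solves $Mf=0$ at $t=0$ whenever $p^2(4-p^2)=4\omega^2$. For $\omega>0$, the two roots with positive real part satisfy

$$p_+p_-=2\omega,\qquad p_++p_-=2\sqrt{1+\omega}.$$

After division by $p+2$, the solution tends to $e^{-py}(-p^2/2\omega,\;1)$ at infinity. At the wall it equals

$$\frac p{p+2}\Big(-\frac{p^2-2}{2\omega},\;1\Big).$$

By the Jost–Pais formula [18], $\mathcal J$ is the determinant of the two wall values, divided by the same determinant for the free solutions. The formula applies because the perturbation decays as $e^{-2y}$ and $|{\rm Re}(p_+-p_-)|<2$. Thus

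$$\mathcal J(0,\omega)=\frac{p_+p_-}{(p_++2)(p_-+2)}=\frac{\rho-1}{\rho+1},\qquad \rho=\sqrt{1+\omega}. \tag{S16}$$

The degenerate case $\omega=1$ follows by continuity. An antiderivative of $\ln\mathcal J$ is $\omega\ln\mathcal J-2\rho$, so

$$\int_0^\Omega\ln\mathcal J\,d\omega=-4\sqrt\Omega+2+o(1)\qquad(\Omega\to\infty).$$

**Second term.** Since $h\ge c$, the function $\ln j(\lambda)$ is analytic for ${\rm Re}\,\lambda\ge0$. Put $k=\sqrt{1+\lambda}$, and note that $h-h_\infty=-2\,{\rm sech}^2(z/\sqrt2)$. Terms beyond first order in this perturbation are $O(|\lambda|^{-3/2})$, so

$$\ln j=-\int_0^\infty{\rm sech}^2\!\Big(\frac z{\sqrt2}\Big)\frac{1-e^{-2kz}}{k}\,dz+O(|\lambda|^{-3/2})=-\frac{\sqrt2}{\sqrt\lambda}+\frac1{2\lambda}+O(|\lambda|^{-3/2}).$$

Deforming the segment $[-i\Omega,i\Omega]$ into the right semicircle gives

$$\int_0^\Omega\ln|j(i\omega)|^2\,d\omega=\int_{-\pi/2}^{\pi/2}\Omega e^{i\theta}\ln j(\Omega e^{i\theta})\,d\theta=-4\sqrt\Omega+\frac\pi2+o(1).$$

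**Third term.** This contributes $\frac14\int_0^\infty\ln(1+\omega^{-2})\,d\omega=\pi/4$.

The $\sqrt\Omega$ terms cancel, leaving $\int_0^\infty Y(0,\omega)\,d\omega=2-\pi/2+\pi/4$. Equation (S15) then gives

$$\sigma=\frac1{32\pi}-\frac1{4\pi^2}.$$

This proves Eq. (6), and hence the Theorem. ∎

### Exact many-body ground states

Fix the box and let $\mathfrak g=\int\phi^2$. Let $w\ge0$ be smooth, even and compactly supported, with $\hat w\ge0$ and $\int w=1$. Put $w_\delta(x)=\delta^{-3}w(x/\delta)$, and consider bosons with Dirichlet walls and the Hamiltonian

$$H_N=-\sum_i\nabla_i^2+\frac{\mathfrak g}{N-1}\sum_{i<j}w_\delta(x_i-x_j).$$

Let $N_+$ count the atoms outside the Hartree ground-state orbital. We show that, in the ground state of $H_N$,

$$\lim_{\delta\to0}\lim_{N\to\infty}\langle N_+\rangle=N_{\rm QD}. \tag{S17}$$

**The limit $N\to\infty$.** We use Theorem 2.2(iii) of Ref. [19]. For bounded interactions, it requires a unique nondegenerate Hartree minimizer, a gap of the mean-field operator $D_\delta$ above that minimizer, and the bound

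$$H_N-Ne_{\rm H}\ge(1-\epsilon_0)\sum_i(D_\delta)_i-o(N)$$

for some $0<\epsilon_0<1$, where $e_{\rm H}$ is the Hartree energy. It states that the ground state, written in the Fock space of excitations, converges to the Bogoliubov ground state in the form norm of the Bogoliubov Hamiltonian. That norm controls $N_+$.

Here uniqueness and nondegeneracy follow from $\hat w\ge0$ and the simplicity of the lowest eigenvalue of $D_\delta$, whose spectrum is discrete. The lower bound, with an $O(1)$ error, follows by completing the square in the positive-definite interaction.

So $\langle N_+\rangle$ tends to Eq. (S3), with $D$ replaced by $D_\delta=-\nabla^2+w_\delta*\phi_\delta^2-\mu_\delta$. The factor $\phi^2$ in $h-D$ and in $\kappa$ is replaced by the kernel $K_\delta(x,y)=\phi_\delta(x)w_\delta(x-y)\phi_\delta(y)$. Here $\phi_\delta$ is the Hartree minimizer, normalized to $\int\phi_\delta^2=\mathfrak g$.

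**The limit $\delta\to0$.** The minimizers are bounded in $H_0^1$. Compactness and the uniqueness of the GP minimizer give $\phi_\delta\to\phi$ in $L^4$ and $\mu_\delta\to1$. The inequality $-\nabla^2\phi_\delta\le\mu_\delta\phi_\delta$ gives a uniform $L^\infty$ bound. Thus $D_\delta-D$ and $K_\delta-\phi^2$ are uniformly bounded and tend to zero strongly.

To work on a fixed space, add the projector onto $\phi_\delta$ to $D_\delta$, and project $K_\delta$ off $\phi_\delta$. This only appends a decoupled mode with no depletion. The Dirichlet resolvent is Hilbert–Schmidt, so the resulting resolvents converge in Hilbert–Schmidt norm and have a uniform gap. Hence $X_\perp$ converges in trace norm, which is bounded by a $\delta$-independent multiple of $(1+|\omega|)^{-3/2}$. Dominated convergence proves Eq. (S17).

Equation (4), with $8\pi aN=\mathfrak g$, therefore holds for exact ground states in this iterated limit.
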